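# Horizon-free Fitted Q-iteration in Polynomial Time: Beyond Tabular Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online reinforcement learning in time-homogeneous linear Markov decision processes with feature dimension $d$, horizon $H$ and total reward at most one per episode. A regret bound is called horizon-free if it depends on $H$ only through logarithms. To our knowledge, the only such bound for this model is $\tilde O(d^{5.5}\sqrt K+d^{6.5})$ over $K$ episodes, and it is attained by an exponential-time procedure. We consider three questions: (1) Is horizon-free regret attainable in polynomial time? (2) Can the dependence on $d$ be reduced? (3) What allows the law of total variance to control a regression that pools data from different time steps? We show that a version of fitted Q-iteration has regret $\tilde O(d^{2.5}\sqrt K)$, runs in polynomial time, and changes its policy only $\tilde O(d)$ times. The algorithm keeps the implicit importance weights of each regression uniformly small, and it limits how fast the value iterates grow with the remaining time. The second rule forces every iterate to have small total variance along the trajectories of every policy.

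## 1. Introduction

Jiang and Agarwal (2018) asked whether a long horizon makes reinforcement learning (RL) statistically harder when the total reward of an episode is normalized to one. For tabular Markov decision processes (MDPs) the answer is negative, and efficient algorithms achieve horizon-free regret. The situation is less complete for linear MDPs (Jin et al., 2020), the basic model of RL with function approximation. There the state space is arbitrary and the transition kernel cannot be estimated, so learning relies on fitted regressions of value functions.

Wang, Qi and Wong (2024) analyzed the horizon dependence of such regressions in off-policy evaluation. They wrote fitted Q-evaluation as an importance sampling estimator. When the probability ratio functions are realizable, the implicit weights can be taken out of the variance, and the law of total variance recovers the tabular horizon dependence. A similar step appears in our analysis of online control, where no ratio function is given and the regression targets depend on the data. We address three questions.

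- **Q1:** Can a polynomial-time algorithm achieve horizon-free regret in linear MDPs?
- **Q2:** How small a power of $d$ can accompany such a bound?
- **Q3:** Which property of the value iterates makes the law of total variance applicable to data pooled across time steps?

### 1.1 Related Literature

One line of work obtains horizon-free bounds by estimating the transition model. It covers tabular MDPs (Wang et al., 2020; Zhang, Ji and Du, 2021) and linear mixture MDPs (Zhou and Gu, 2022; Zhao et al., 2023). The bounds scale with the number of parameters in the model. *In a linear MDP that number is infinite, so these results do not apply.*

A second line gives efficient algorithms for linear MDPs by fitting one regression per time step (Jin et al., 2020; He et al., 2023). The variance-aware algorithm of Zhao et al. (2026) belongs to this line. These methods allow time-inhomogeneous transitions, for which a factor $\sqrt H$ is unavoidable (Zhou, Gu and Szepesvári, 2021). *They cannot be horizon-free, because they do not share data between steps.*

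The closest work is Zhang, Lee, Chen and Du (2024). They proved that the optimal value functions of a homogeneous linear MDP change slowly with the remaining time, and deduced a regret of $\tilde O(d^{5.5}\sqrt K+d^{6.5})$. Their procedure maintains regressions for an exponentially large net of value functions and optimizes over a confidence set. *To our knowledge, no polynomial-time algorithm with a horizon-free guarantee was known.*

**Table 1.** Regret when the total reward per episode is at most one. Logarithmic factors are omitted.

| Work | Model | Polynomial time? | Regret |
|---|---|---|---|
| Zhang, Ji and Du (2021) | Tabular | Yes | $\sqrt{SAK}+S^2A$ |
| Zhou and Gu (2022) | Linear mixture | Yes | $d\sqrt K+d^2$ |
| Zhao et al. (2026) | Linear MDP, inhomogeneous | Yes | $d\sqrt{HK}+\mathrm{poly}(d,H)$ |
| Zhang et al. (2024) | Linear MDP | No | $d^{5.5}\sqrt K+d^{6.5}$ |
| **Theorem 3.4** | Linear MDP | Yes | $d^{2.5}\sqrt K$ |

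### 1.2 Our Contributions

1. We give a polynomial-time algorithm with horizon-free regret for linear MDPs. Rewards are unknown and may be random, initial states may be adversarial, and no coverage condition is imposed. This settles **Q1**.
2. The regret is $\tilde O(d^{2.5}\sqrt K)$. This improves the previous bound by a factor $d^3$, even if computation is ignored (**Q2**).
3. We show that capping the increments of the iterates makes each iterate nearly superharmonic for every action (**Q3**). The capped iterates do not form a low-dimensional family, and we control them by chaining the law of total variance.

Several ingredients are borrowed. The slow variation of optimal values (Lemma B.1) and the dyadic division of the horizon come from Zhang et al. (2024). Layered regression with equalized leverage comes from Zhao et al. (2023). Optimistic least-squares iteration comes from Jin et al. (2020). Truncating iterates to enforce a known property of the optimal values has been used for average-reward problems by Fruit et al. (2018) and Hong and Tewari (2025).

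## 2. Set Up

### 2.1 Preliminary

The state space $\mathcal S$ is measurable and the action space $\mathcal A$ is finite. At a pair $x=(s,a)$, the learner receives a reward $R\in[0,1]$ and a next state $s'$. Their joint law depends on $x$ but not on the time step. Write
$$r(x)=\mathbb E[R\mid x],\qquad Pg(x)=\mathbb E[g(s')\mid x],\qquad \mathrm{Var}_x(g)=Pg^2(x)-\{Pg(x)\}^2.$$

Episode $k$ has $H$ steps and starts from a state $s_1^k$, which may depend on earlier episodes. Policies may depend on the history within an episode. Let $V^\pi(s)$ be the expected total reward of $\pi$ from $s$, and let $V^*=\sup_\pi V^\pi$. If the learner uses $\pi_k$ in episode $k$, then
$$\mathrm{Regret}(K)=\sum_{k=1}^K\{V^*(s_1^k)-V^{\pi_k}(s_1^k)\}.$$
The learner knows a feature map $\phi:\mathcal S\times\mathcal A\to\mathbb R^d$.

### 2.2 Fitted Q-iteration with Capped Increments

We index value functions by the number $m$ of remaining steps. For a confidence level $\delta\in(0,1)$, set
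$$\iota=\log(edKH/\delta),\qquad J=\lfloor\log_2H\rfloor,\qquad L=\lceil\log_4(KH)\rceil,\qquad \lambda=4^{-L}/d,$$
$$c_m=\frac{4d}{m},\qquad B=C_0\big(d^{3/2}\iota^3\sqrt K+d^2\iota^6\big),\qquad \varepsilon_\ell=4^{-\ell}B,$$
where $C_0$ is a sufficiently large absolute constant. The index $m$ belongs to *block* $j(m)=\lfloor\log_2m\rfloor$.

For each $0\le j\le J$ and $0\le\ell\le L$, the learner keeps a *pool* $(j,\ell)$ of weighted transitions $(w_i,x_i,R_i,s_i')$. All pools start empty. Episodes are grouped into *periods*, and a plan is computed at the start of each period.

**Planning.** For each pool, compute
$$\Lambda_{j,\ell}=\lambda I+\sum_iw_i^2\phi(x_i)\phi(x_i)^\top,\qquad z_{j,\ell}(x)=2^\ell\Lambda_{j,\ell}^{-1/2}\phi(x),\qquad \nu_{j,\ell}(x)=\max\{1,\|z_{j,\ell}(x)\|\}.$$
These quantities stay fixed during the period. The pool *covers* $x$ if $\nu_{j,\ell}(x)=1$.

Put $V_0=0$. For $m=1,\dots,H$ and $j=j(m)$, compute
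$$u_{m,\ell}=2^{-\ell}\Lambda_{j,\ell}^{-1/2}\sum_{i\in\text{pool }(j,\ell)}w_i^2\phi(x_i)\{R_i+V_{m-1}(s_i')\},\tag{1}$$
$$Q_m(x)=\min\Big\{1,\ \min_{0\le\ell\le L}\Big[\frac{z_{j,\ell}(x)^\top u_{m,\ell}}{\nu_{j,\ell}(x)}+\varepsilon_\ell+2\Big(1-\frac1{\nu_{j,\ell}(x)}\Big)\Big]\Big\},\tag{2}$$
$$V_m(s)=\operatorname{median}\Big\{V_{m-1}(s),\ \max_aQ_m(s,a),\ V_{m-1}(s)+c_m\Big\}.\tag{3}$$
The quantity $z_{j,\ell}(x)^\top u_{m,\ell}$ is the weighted ridge prediction of $r+PV_{m-1}$ at $x$. By construction,
$$0\le V_{m-1}\le V_m\le\min\{1,V_{m-1}+c_m\}.$$

**Acting.** Each episode starts with a clock $m=H$. At state $s$, the learner does the following.

1. While $m\ge1$ and $\max_aQ_m(s,a)<V_m(s)$, decrease $m$ by one without acting.
2. If $m=0$, finish the episode with a fixed action and record nothing further.
3. Otherwise take an action maximizing $Q_m(s,\cdot)$. We call this a *played step with clock $m$*. Then decrease $m$ by one.

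In step 1, rule (3) gives $V_m(s)=V_{m-1}(s)$, so skipping does not change the current value.

**Recording.** A played step at $x$ with clock $m$ is offered to every pool $(j(m),\ell)$ that does not cover $x$, with weight $w=1/\nu_{j(m),\ell}(x)$. Pool $(j,\ell)$ accepts the first $4^\ell$ offers of a period and refuses the rest. The period ends after the first episode in which some pool reaches this quota.

### 2.3 Connection with Marginal Importance Sampling

This subsection gives motivation only. Each stored transition satisfies $\|w_i\phi(x_i)\|_{\Lambda_{j,\ell}^{-1}}\le2^{-\ell}$. At a covered point $x$, the prediction therefore has the form
$$\sum_i\omega_i(x)\{R_i+V_{m-1}(s_i')\},\qquad \omega_i(x)=w_i^2\phi(x)^\top\Lambda_{j,\ell}^{-1}\phi(x_i),\qquad |\omega_i(x)|\le4^{-\ell}.$$
As in Wang, Qi and Wong (2024), the weights can be taken out of the variance. Here their boundedness is enforced by the recording rule, so no condition on ratio functions is needed.

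What remains is $\sum_i\mathrm{Var}_{x_i}(V_{m-1})$. The usual law of total variance does not bound this sum, since $V_{m-1}$ is not the value function of the time at which transition $i$ occurred. Rule (3) is designed to resolve this.

**Additional notations.** Unsubscripted vector norms are Euclidean, and $\|v\|_A^2=v^\top Av$. The symbols $\lesssim$ and $O$ hide absolute constants, and $\tilde O$ also hides powers of $\iota$.

## 3. Regret Bounds

**Assumption 3.1.** We have $\|\phi(x)\|\le1$ and $r=\phi^\top\theta_r$ with $\|\theta_r\|\le\sqrt d$. For every measurable $g:\mathcal S\to[-1,1]$, we have $Pg=\phi^\top\theta_g$ with $\|\theta_g\|\le\sqrt d$.

**Assumption 3.2.** Under every policy and from every possible initial state, the total reward of an episode is at most one almost surely.

Assumption 3.1 is the linear MDP condition of Jin et al. (2020) with homogeneous transitions. Assumption 3.2 is the standard normalization for horizon-free bounds.

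### 3.1 The Iterates: A Preliminary Result

**Theorem 3.3.** Suppose Assumptions 3.1 and 3.2 hold, and write $y_m=r+PV_{m-1}$. With probability at least $1-\delta/2$, the following statements hold in every period and for every $1\le m\le H$.

(i) $Q_m\ge\min\{1,y_m\}$ everywhere, and $Q_m(x)\le y_m(x)+2\varepsilon_\ell$ whenever pool $(j(m),\ell)$ covers $x$.

(ii) $PV_m(s,a)\le V_m(s)+8d/m$ for every $(s,a)$.

(iii) $V_H(s)\ge V^*(s)$ for every possible initial state $s$.

Part (ii) answers **Q3**. It compares $V_m$ with itself, and it holds for all actions. An episode spends at most $2^j$ steps in block $j$. Over those steps, a fixed iterate of that block has total upward drift $O(d)$, and hence expected total variance $O(d)$, under any policy.

### 3.2 Key Results

**Theorem 3.4.** Under Assumptions 3.1 and 3.2, with probability at least $1-\delta$,
$$\mathrm{Regret}(K)\lesssim d^{5/2}\iota^6\sqrt K+d^3\iota^9.$$
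The algorithm computes $O(d\iota^3)$ plans. It uses $\tilde O(KH^2|\mathcal A|d^3+d^4)$ arithmetic operations, counting $O(d^3)$ for a matrix square root.

If $K\ge d$, then $d^3\le d^{5/2}\sqrt K$. If $K<d$, the regret is at most $K$. The bound is thus $\tilde O(d^{5/2}\sqrt K)$ for all $K$, which responds to **Q1** and **Q2**.

**Corollary 3.5.** Suppose Assumption 3.1 holds and rewards lie in $[0,1]$ at each step, with no restriction on their sum. Run the algorithm on the rewards $R/H$. Then, with probability at least $1-\delta$, the regret is $\tilde O(d^{5/2}H\sqrt K)$.

**Corollary 3.6.** Suppose Assumptions 3.1 and 3.2 hold and the initial states are i.i.d. After $K=\tilde O(d^5/\epsilon^2)$ episodes, a policy drawn uniformly from $\pi_1,\dots,\pi_K$ has expected suboptimality at most $\epsilon$.

Corollary 3.5 follows by rescaling. It has the linear horizon dependence of homogeneous tabular MDPs, with no additive term of higher order in $H$. Corollary 3.6 follows by taking $\delta=1/K$ and expectations, since $\pi_k$ is independent of $s_1^k$.

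We do not determine the optimal power of $d$. The known lower bound is $\Omega(d\sqrt K)$ (Dani, Hayes and Kakade, 2008), so a factor $d^{3/2}$ remains open. In our proof, a factor $\sqrt d$ comes from the drift in Theorem 3.3(ii), and a factor $d$ comes from the entropy of the iterates.

## Appendix A. Proof of Main Theorems

Section A.1 places all iterates in a deterministic class. Sections A.2 and A.3 bound the total variance and the regression error, uniformly over the nearly superharmonic members of that class. Section A.4 shows by induction that the iterates are such members. Section A.5 sums the errors.

### A.1 Bounding the Complexity of the Iterates

Let $\bar n=d\log_2(1+KH/\lambda)=O(d\iota)$.

**Lemma A.1.** Pool $(j,\ell)$ holds at most $4^\ell\bar n$ transitions and reaches its quota in at most $\bar n$ periods. In every plan,
$$\|u_{m,\ell}\|\le2\bar n,\qquad \sum_{m:\ j(m)=j(m+1)=j}\|u_{m+1,\ell}-u_{m,\ell}\|\le\bar n.\tag{4}$$

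*Proof.* Suppose the pool accepts $q\le4^\ell$ transitions in a period. Each has $\|w\phi(x)\|^2_{\Lambda^{-1}}=4^{-\ell}$ for the matrix $\Lambda$ at the start of the period. Thus $\det\Lambda$ grows by a factor of at least $1+q4^{-\ell}\ge2^{q4^{-\ell}}$. Since $\log_2\det(\Lambda/\lambda)\le\bar n$ at all times, the first two claims follow.

In (1), the vector multiplying $R_i+V_{m-1}(s_i')$ has norm at most $4^{-\ell}$. The responses lie in $[0,2]$, which gives the first bound in (4). For each $i$, the sequence $V_m(s_i')$ is nondecreasing in $m$ and lies in $[0,1]$, which gives the second. ∎

Let $\mathcal V$ be the set of all functions $V_m$, $0\le m\le H$, produced by (2) and (3) under the following choices:

- $z_{j,\ell}=G_{j,\ell}\phi$ for arbitrary matrices with $\|G_{j,\ell}\|_{\rm op}\le4^L\sqrt d$, and $\nu_{j,\ell}=\max\{1,\|z_{j,\ell}\|\}$;
- $(u_{m,\ell})$ is an arbitrary array satisfying (4).

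This class is deterministic. Its members take values in $[0,1]$, and it contains every iterate of the algorithm.

**Lemma A.2.** For $(8KH)^{-1}\le\epsilon\le1$, the class $\mathcal V$ has an $\epsilon$-cover in the supremum norm whose log-cardinality is $O(d^2\iota^4/\epsilon)$.

*Proof.* The maps $z\mapsto z/\max\{1,\|z\|\}$ and $z\mapsto1/\max\{1,\|z\|\}$ are 1-Lipschitz. Changing $(G,u)$ to $(G',u')$ therefore changes the bracket in (2) by at most
$$\|u-u'\|+(2\bar n+2)\|G-G'\|_{\rm op}.$$
Suppose all brackets change by at most $\epsilon$. By induction on $m$, so does $V_m$, because each of the three arguments of the median does.

Fix a pool. Rounding $G$ to accuracy $\epsilon/(4\bar n+4)$ costs log-cardinality $O(d^2\iota)$. Cut the path $m\mapsto u_{m,\ell}$ into pieces, starting a new piece when the path moves more than $\epsilon/4$ from the start of the current one. By (4), there are at most $1+4\bar n/\epsilon$ pieces. Describe each by its first index and its first value rounded to accuracy $\epsilon/4$. This costs $O(d\iota)$ per piece and $O(d^2\iota^2/\epsilon)$ per pool.

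There are $O(\iota^2)$ pools and $H+1$ choices of $m$, and the claim follows. ∎

### A.2 Bounding the Total Variance

Fix a block $j$ and define the deterministic class
$$\mathcal V_j=\{V\in\mathcal V:\ PV(s,a)\le V(s)+16d\,2^{-j}\ \text{ for all }(s,a)\}.$$

Let $t$ range over the played steps, in all $K$ episodes, whose clock lies in block $j$. Denote their transitions by $(x_t,R_t,s_t')$, with $x_t=(s_t,a_t)$. Within one episode these steps are consecutive, and there are at most $2^j$ of them. For a bounded function $g$, set
$$M(g)=\sum_t\{g(s_t')-Pg(x_t)\},\qquad W(g)=\sum_t\mathrm{Var}_{x_t}(g),\qquad A(g)=\sum_t|Pg(x_t)-g(s_t)|.$$
At any given time, let $\Lambda$ be the matrix formed from the transitions stored so far in pool $(j,\ell)$, and let
$$S_\ell(g)=\sum_iw_i^2\phi(x_i)\{g(s_i')-Pg(x_i)\},$$
where the sum is over those transitions.

**The chain.** Let $\bar p=\lceil\log_2(2KH)\rceil$. For $1\le p\le\bar p$, Lemma A.2 gives a $2^{-p}$-net of $\mathcal V_j$ that lies inside $\mathcal V_j$ and has log-cardinality $O(d^2\iota^42^p)$. For $p=0$, use the net $\{0\}$.

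A *link at level $p$* is a difference $g=V-V'$ of points from the nets at levels $p$ and $p-1$ that satisfies $\|g\|_\infty\le\alpha_p:=3\cdot2^{-p}$. Every $V\in\mathcal V_j$ can be written as
$$V=g_1+\dots+g_{\bar p}+g_\infty,\qquad \|g_\infty\|_\infty\le(2KH)^{-1},\tag{5}$$
where $g_p$ is a link at level $p$.

**The good event.** Let $N=C_1d^2\iota^4$ and $\bar Z=550(dK+\bar p^2N)$, where $C_1$ is a large absolute constant. For each link $g$ at level $p$, we apply Lemma B.2 with $\xi=N/\alpha_p$ to three martingales:
$$|M(g^2)|\le\tfrac12W(g)+8\alpha_pN,\tag{6}$$
$$|M(g)|\le\frac{W(g)}{16\bar p\,\alpha_p}+16\bar pN,\tag{7}$$
$$\|S_\ell(g)\|_{\Lambda^{-1}}\le2^{-\ell}\Big\{\sqrt{N/\bar Z}\;\frac{W(g)}{2\alpha_p}+2\sqrt{N\bar Z}\Big\}\quad\text{at all times and for all }\ell.\tag{8}$$
The parameters are as follows.

- For (6), use the scalar case with $\gamma=1/(8\alpha_p^2)$, together with $\mathrm{Var}_x(g^2)\le4\alpha_p^2\mathrm{Var}_x(g)$.
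- For (7), use the scalar case with $\gamma=1/(16\bar p\alpha_p)$.
- For (8), take $\psi_t=w_t\phi(x_t)$ and $\eta_t=w_t\{g(s_t')-Pg(x_t)\}$, with $w_t=0$ for steps that are not stored. Take $\rho=2^{-\ell}$ and $\gamma=2^\ell\sqrt{N/\bar Z}/(2\alpha_p)$. The weight $w_t$ is determined before $(R_t,s_t')$ is drawn, as the lemma requires.

There are $\exp\{O(d^2\iota^42^p)\}$ links at level $p$. For large $C_1$, a union bound shows that (6)–(8) hold for all blocks, levels and links with probability at least $1-\delta/4$.

**Lemma A.3.** On this event, every link $g$ at level $p$ satisfies $W(g)\le\alpha_p\bar Z$.

*Proof.* Let $A^*=\sup_{V\in\mathcal V_j}A(V)$, which is at most $KH$. For a link $g$ at level $p$,
$$W(g)=-M(g^2)+\sum_t\{g^2(s_t')-g^2(s_t)\}+\sum_t\big[g^2(s_t)-\{Pg(x_t)\}^2\big].$$
The first sum telescopes within each episode, so it is at most $K\alpha_p^2$. The second is at most $2\alpha_pA(g)\le4\alpha_pA^*$. Using (6) and $\alpha_p\le3/2$, we get
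$$W(g)\le\alpha_pZ,\qquad Z:=16N+3K+8A^*.\tag{9}$$

It remains to bound $A^*$. For $V\in\mathcal V_j$, let $D_t=PV(x_t)-V(s_t)$. The definition of $\mathcal V_j$ gives $\sum_t(D_t)_+\le16dK$. Telescoping gives $-\sum_tD_t\le K+M(V)$. Since $|D_t|=2(D_t)_+-D_t$,
$$A(V)\le33dK+M(V).$$
On the other hand, (5), (7) and (9) give
$$|M(V)|\le Z/16+16\bar p^2N+1\le A^*/2+K+18\bar p^2N.$$
Taking the supremum over $V$ yields $A^*\le68dK+36\bar p^2N$. Hence $Z\le\bar Z$. ∎

### A.3 Bounding the Regression Error

By (5), (8) and Lemma A.3, at all times,
$$\sup_{V\in\mathcal V_j}\|S_\ell(V)\|_{\Lambda^{-1}}\le2^{-\ell}\big(3\bar p\sqrt{N\bar Z}+1\big)\lesssim2^{-\ell}\big(d^{3/2}\iota^3\sqrt K+d^2\iota^6\big).\tag{10}$$

We next treat the reward noise. We have $\mathrm{Var}(R\mid x)\le r(x)$, and the rewards of all played steps sum to at most $K$. The scalar case of Lemma B.2 with $\gamma=1/2$ gives $\sum_tr(x_t)\le2K+O(\iota)$. A second application with $\gamma=2^\ell/\sqrt K$ gives
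$$\Big\|\sum_iw_i^2\phi(x_i)\{R_i-r(x_i)\}\Big\|_{\Lambda^{-1}}\lesssim2^{-\ell}\iota\sqrt K.\tag{11}$$
With $\xi=O(\iota)$, these bounds hold for all pools and times with probability at least $1-\delta/4$. Let $\mathcal E$ be the event that they hold together with (6)–(8). Then $\Pr(\mathcal E)\ge1-\delta/2$.

**Lemma A.4.** On $\mathcal E$, if $V_{m-1}\in\mathcal V_{j(m)}$, then Theorem 3.3(i) holds for $m$.

*Proof.* Fix $\ell$ and suppress the pool indices. Write $y_m=\phi^\top\theta$ with $\|\theta\|\le2\sqrt d$, and set $u^*=2^{-\ell}\Lambda^{1/2}\theta$. Then $z(x)^\top u^*=y_m(x)$, and (1) gives
$$u_{m,\ell}-u^*=2^{-\ell}\Lambda^{-1/2}\Big[S_\ell(V_{m-1})+\sum_iw_i^2\phi(x_i)\{R_i-r(x_i)\}-\lambda\theta\Big].$$
The last term satisfies $\|\lambda\theta\|_{\Lambda^{-1}}\le2\sqrt{\lambda d}\le2\cdot2^{-\ell}$. By (10) and (11), we obtain $\|u_{m,\ell}-u^*\|\le\varepsilon_\ell$ for large $C_0$.

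Since $\|z/\nu\|\le1$ and $y_m\le2$, the bracket in (2) is at least
$$y_m/\nu+2(1-1/\nu)\ge y_m.$$
When $\nu=1$, the bracket is at most $y_m+2\varepsilon_\ell$. ∎

### A.4 Proof of Theorem 3.3

We work on $\mathcal E$ and fix a plan. We prove (i) and (ii) together by induction on $m$.

For $m=1$, we have $V_0=0\in\mathcal V_0$. For $m\ge2$, part (ii) at $m-1$ gives $V_{m-1}\in\mathcal V_{j(m)}$, because
$$8d/(m-1)\le16d/m\le16d\,2^{-j(m)}.$$
In both cases, Lemma A.4 gives (i) at $m$. In particular, $Q_i\ge PV_{i-1}$ for all $i\le m$.

To prove (ii), fix a state $s$. Call an index $i$ *capped* if $V_i(s)=V_{i-1}(s)+c_i$. The indices in $(m/2,m]$ cannot all be capped, since their $c_i$ sum to at least $2d>1$. Let $i>m/2$ be the last uncapped index not exceeding $m$. By (3),
$$V_i(s)\ge\max_aQ_i(s,a)\ge\max_aPV_{i-1}(s,a),\qquad V_m(s)=V_i(s)+\sum_{p=i+1}^mc_p.$$
At every state, $V_m\le V_{i-1}+\sum_{p=i}^mc_p$. Consequently,
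$$PV_m(s,a)\le PV_{i-1}(s,a)+\sum_{p=i}^mc_p\le V_m(s)+c_i\le V_m(s)+8d/m.$$
This completes the induction.

For (iii), let $U_m$ be as in Lemma B.1, and suppose $V_{m-1}\ge U_{m-1}$. Part (i) gives $\max_aQ_m(\cdot,a)\ge U_m$. Lemma B.1 gives $V_{m-1}+c_m\ge U_m$. Two of the three arguments of the median in (3) are thus at least $U_m$, so $V_m\ge U_m$. Finally, $U_H\ge V^*$ at initial states. ∎

### A.5 Proof of Theorem 3.4

**Number of plans.** Each completed period fills a quota. By Lemma A.1, there are at most $(J+1)(L+1)\bar n=O(d\iota^3)$ completed periods.

**Regret of one episode.** Assign a cost $b_t$ to each played step with clock $m$, using the pools of block $j(m)$.

- If every pool covers $x_t$, put $b_t=\varepsilon_L$.
- If the first pool that does not cover $x_t$ has index $\ell\ge1$ and accepts the transition, put $b_t=\varepsilon_{\ell-1}$.
- Otherwise put $b_t=1$.

The cost is determined before the transition is drawn. Suppose the current plan satisfies the conclusions of Theorem 3.3. The acting rule, part (i) and $Q_m\le1$ give
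$$V_m(s_t)\le Q_m(x_t)\le r(x_t)+PV_{m-1}(x_t)+2b_t.$$

Iterate this inequality through episode $k$, recalling that skipping preserves the value. Stop when the clock reaches zero, or just before the transition at which the accumulated cost reaches one. The remaining value is zero in the first case and at most one in the second. Let $X_k=\min\{1,\sum_tb_t\}$, summing over the played steps of episode $k$. Rewards are nonnegative, so optional stopping and part (iii) give
$$V^*(s_1^k)-V^{\pi_k}(s_1^k)\le3\,\mathbb E[X_k\mid\mathcal H_k],\tag{12}$$
where $\mathcal H_k$ is the history up to and including $s_1^k$.

**Sum of the costs.** The three cases contribute as follows.

- Steps of the first kind cost at most $KH\varepsilon_L\le B$ in total.
- Steps of the second kind assigned to pool $(j,\ell)$ cost at most $4^\ell\bar n\,\varepsilon_{\ell-1}=4\bar nB$ in total, by Lemma A.1.
- A step of the third kind is either refused or offered to a pool whose quota is one. Its episode therefore ends a period.

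Hence, deterministically,
$$\sum_kX_k\le B+(J+1)(L+1)\bar n(4B+1)\lesssim d\iota^3B.$$
Since $X_k\in[0,1]$, its conditional variance is at most its conditional mean. The scalar case of Lemma B.2 with $\gamma=1/2$ then shows that, with probability at least $1-\delta/2$,
$$\sum_k\mathbb E[X_k\mid\mathcal H_k]\le2\sum_kX_k+O(\iota).$$
Together with (12) and Theorem 3.3, this proves the regret bound.

**Computation.** A plan evaluates the iterates only at the stored next states, of which there are at most $KH$. Running (1)–(3) for $m=1,\dots,H$ on these states costs $\tilde O(KH^2|\mathcal A|d^2+d^3)$ operations. While acting, running (2) and (3) at the current state costs $\tilde O(H|\mathcal A|d^2)$ per step. Multiplying by the numbers of plans and steps gives the stated total. ∎

## Appendix B. Additional Lemmas

The first lemma is the structural lemma of Zhang et al. (2024), stated for truncated values.

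**Lemma B.1.** Let $U_0=0$ and $U_m(s)=\min\{1,\max_a(r+PU_{m-1})(s,a)\}$. Then $0\le U_m-U_{m-1}\le4d/m$, and $U_H\ge V^*$ at every possible initial state.

*Proof.* Put $\Delta_m=U_m-U_{m-1}$. Monotonicity of the recursion gives $\Delta_m\ge0$, and
$$\Delta_{m+1}(s)\le\max_aP\Delta_m(s,a).$$
Thus $\|\Delta_m\|_\infty$ is nonincreasing in $m$.

Choose pairs $x^1,\dots,x^{d'}$, with $d'\le d$, whose features form a basis of the feature span with volume at least half the supremum. By Cramer's rule, every $\phi(x)$ is a combination of these features with coefficients in $[-2,2]$. This is the barycentric spanner of Awerbuch and Kleinberg (2008). The function $P\Delta_i$ is nonnegative and linear in $\phi$, so
$$\|\Delta_{i+1}\|_\infty\le2\sum_qP\Delta_i(x^q).$$
Summing over $i<m$ gives
$$m\|\Delta_m\|_\infty\le\sum_{i=1}^m\|\Delta_i\|_\infty\le1+2\sum_qPU_{m-1}(x^q)\le4d.$$

For the last claim, induction on $m$ shows that $U_m(s)\ge\mathbb E^\pi[\min\{1,R_1+\dots+R_m\}\mid s_1=s]$ for every $\pi$. Under Assumption 3.2, the truncation has no effect when $m=H$ and $s$ is an initial state. ∎

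The second lemma is close to the variance-aware inequality of Zhao et al. (2023). We prove it by the method of Pinelis (1994).

**Lemma B.2.** Let $(\mathcal F_t)$ be a filtration. Let $\psi_t\in\mathbb R^d$ and $\Lambda_t\succ0$ be $\mathcal F_{t-1}$-measurable, with $\Lambda_t\succeq\Lambda_{t-1}$ and $\|\psi_t\|_{\Lambda_t^{-1}}\le\rho$. Let $\eta_t$ be martingale differences with $|\eta_t|\le b$. Fix $0<\gamma\le1/(\rho b)$ and $\xi>0$. With probability at least $1-2e^{-\xi}$, for all $t$,
$$\Big\|\sum_{i\le t}\psi_i\eta_i\Big\|_{\Lambda_t^{-1}}\le\gamma\rho^2\sum_{i\le t}\mathbb E[\eta_i^2\mid\mathcal F_{i-1}]+\frac\xi\gamma.$$
The *scalar case* is $d=1$ and $\psi_t=\Lambda_t=\rho=1$.

*Proof.* For vectors $v$ and $\zeta$, let $f(\tau)=\cosh(\gamma\|v+\tau\zeta\|)$. Differentiating twice and using $\sinh q\le q\cosh q$ for $q\ge0$ gives, for $\tau\ge0$,
$$f''(\tau)\le\gamma^2\|\zeta\|^2f(\tau)\le\gamma^2\|\zeta\|^2e^{\gamma\tau\|\zeta\|}f(0).$$
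The derivative $f'(0)$ is linear in $\zeta$. If $\zeta$ is centered and $\gamma\|\zeta\|\le1$, Taylor's formula therefore gives
$$\mathbb Ef(1)\le f(0)\big\{1+\mathbb E(e^{\gamma\|\zeta\|}-1-\gamma\|\zeta\|)\big\}\le f(0)\exp(\gamma^2\mathbb E\|\zeta\|^2).$$

Write $S_t=\sum_{i\le t}\psi_i\eta_i$. Apply the last inequality conditionally on $\mathcal F_{t-1}$, with $v=\Lambda_t^{-1/2}S_{t-1}$ and $\zeta=\Lambda_t^{-1/2}\psi_t\eta_t$. Since $\|v\|\le\|S_{t-1}\|_{\Lambda_{t-1}^{-1}}$, the process
$$\cosh\big(\gamma\|S_t\|_{\Lambda_t^{-1}}\big)\exp\Big(-\gamma^2\rho^2\sum_{i\le t}\mathbb E[\eta_i^2\mid\mathcal F_{i-1}]\Big)$$
is a nonnegative supermartingale starting at one. Ville's inequality and $\cosh q\ge e^q/2$ finish the proof. ∎

## References

- Awerbuch, B. and Kleinberg, R. (2008). Online linear optimization and adaptive routing. *Journal of Computer and System Sciences*.
- Dani, V., Hayes, T. P. and Kakade, S. M. (2008). Stochastic linear optimization under bandit feedback. *COLT*.
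- Fruit, R., Pirotta, M., Lazaric, A. and Ortner, R. (2018). Efficient bias-span-constrained exploration-exploitation in reinforcement learning. *ICML*.
- He, J., Zhao, H., Zhou, D. and Gu, Q. (2023). Nearly minimax optimal reinforcement learning for linear Markov decision processes. *ICML*.
- Hong, K. and Tewari, A. (2025). A computationally efficient algorithm for infinite-horizon average-reward linear MDPs. *ICML*.
- Jiang, N. and Agarwal, A. (2018). Open problem: The dependence of sample complexity lower bounds on planning horizon. *COLT*.
- Jin, C., Yang, Z., Wang, Z. and Jordan, M. I. (2020). Provably efficient reinforcement learning with linear function approximation. *COLT*.
- Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Annals of Probability*.
- Wang, J., Qi, Z. and Wong, R. K. W. (2024). A fine-grained analysis of fitted Q-evaluation: Beyond parametric models. *ICML*.
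- Wang, R., Du, S. S., Yang, L. F. and Kakade, S. M. (2020). Is long horizon RL more difficult than short horizon RL? *NeurIPS*.
- Zhang, Z., Ji, X. and Du, S. S. (2021). Is reinforcement learning more difficult than bandits? A near-optimal algorithm escaping the curse of horizon. *COLT*.
- Zhang, Z., Lee, J. D., Chen, Y. and Du, S. S. (2024). Horizon-free regret for linear Markov decision processes. *ICLR*.
- Zhao, H., He, J., Zhou, D., Zhang, T. and Gu, Q. (2023). Variance-dependent regret bounds for linear bandits and reinforcement learning: Adaptivity and computational efficiency. *COLT*.
- Zhao, Q., Di, Q., He, J., Zhao, H., Ji, K. and Gu, Q. (2026). Efficient variance-aware reinforcement learning in time-inhomogeneous linear MDPs. arXiv:2611.23596.
- Zhou, D. and Gu, Q. (2022). Computationally efficient horizon-free reinforcement learning for linear mixture MDPs. *NeurIPS*.
- Zhou, D., Gu, Q. and Szepesvári, C. (2021). Nearly minimax optimal reinforcement learning for linear mixture Markov decision processes. *COLT*.
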